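\documentclass[12pt,oneside]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{innercustomthm}{Theorem}
\newenvironment{customthm}[1]
{\renewcommand\theinnercustomthm{#1}\innercustomthm}{\endinnercustomthm}

\newcommand{\FF}{\mathbb F}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\SP}{\mathbb S}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\HP}{\mathbb{HP}}
\newcommand{\cA}{\mathcal A}
\newcommand{\fg}{\mathfrak g}
\newcommand{\ul}{\underline}
\newcommand{\wh}{\widehat}
\newcommand{\BGL}{\mathrm{BGL}}
\newcommand{\gl}{\mathrm{gl}}
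\newcommand{\Or}{\mathrm O}
\newcommand{\SOr}{\mathrm{SO}}
\newcommand{\Sq}{\mathrm{Sq}}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\tr}{tr}

\title{Eilenberg Mac Lane spectra as Thom spectra\\ for arbitrary finite groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Levy showed that the $G$-equivariant Eilenberg Mac Lane spectrum $\ul{\FF}_p$ is a Thom spectrum when $G$ is a $p$-subgroup of $\Or(2)$. We show that $\ul{\ZZ}_{(p)}$ and $\ul{\ZZ/p^k}$ are Thom spectra for every finite group whose Sylow $p$-subgroups are cyclic or dihedral. Conversely, no other finite group admits such a presentation over a $G$-space whose underlying space is a connected $H$-space. The multiplication need not be compatible with the action or with the spherical fibration. The construction uses $p$-adic symmetries of $\Omega^2S^3$, and the obstruction comes from derivations on Borel cohomology which are defined by transfers.
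\end{abstract}

\tableofcontents

\section{Introduction}

The unit $1-p$ of the $p$-local sphere defines a stable spherical fibration over the circle, and hence a double loop map $\Omega^2S^3\to\BGL_1(\SP_{(p)})$. Its Thom spectrum was identified by Mahowald for $p=2$ \cite{Mah} and by Hopkins for odd $p$ \cite[Theorem 4.18]{MNN}.

\begin{theorem}[Hopkins--Mahowald]
The Thom spectrum of this map is the Eilenberg Mac Lane spectrum $\FF_p$.
\end{theorem}

Now let $G$ be a finite group, and write $\ul R$ for the Eilenberg Mac Lane $G$-spectrum of the constant Mackey functor with value $R$. For a representation $V$, the same unit defines a $V$-fold loop map of $G$-spaces
\[\mu_V:\Omega^VS^{V+1}\to\BGL_1(\SP_{(p)}).\]
Behrens and Wilson showed that its Thom spectrum is $\ul{\FF}_2$ for the regular representation of $C_2$ \cite{BW}. Hahn and Wilson treated rotation representations of cyclic $p$-groups, and for these groups they also realized $\ul{\ZZ}_{(p)}$ \cite{HW}. Levy then settled the question for all of the maps $\mu_V$.

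\begin{theorem}[Levy {\cite[Theorems A and B]{Levy}}]\label{levy}
The Thom spectrum of $\mu_V$ is $\ul{\FF}_p$ if and only if $G$ is a $p$-group and $V$ is faithful of dimension $2$.
\end{theorem}

The groups occurring here are the cyclic $p$-groups and the dihedral $2$-groups. Throughout, \emph{dihedral} refers to a dihedral $2$-group, and includes $C_2\times C_2$.

Hahn and Wilson asked whether $\ul{\FF}_p$ is a Thom spectrum for groups other than cyclic $p$-groups \cite[Question 9.4]{HW}. Theorem \ref{levy} supplies the dihedral examples, but its negative half concerns only the maps $\mu_V$. It leaves open whether there is some other presentation for a group such as $Q_8$, $C_3\times C_3$ or $A_5$. Our main result treats every finite group.

\begin{customthm}{A}\label{mainthm}
Let $G$ be a finite group, and let $R$ be $\ZZ_{(p)}$ or $\ZZ/p^k$ with $k\geq1$. The following are equivalent.
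\begin{enumerate}[label=(\arabic*)]
\item The Sylow $p$-subgroups of $G$ are cyclic or dihedral.
\item $\ul R$ is the Thom spectrum of a $G$-map $\xi:X\to\BGL_1(\SP_{(p)})$ for some $G$-space $X$ whose underlying space is a connected $H$-space.
\end{enumerate}
\end{customthm}

In (2), the multiplication is not required to be related to the action of $G$ or to $\xi$. Condition (1) holds, for example, for $A_5$, $A_6$, $A_7$ and $\mathrm{PSL}_2(\FF_q)$ with $q$ odd at the prime $2$, and for $\Sigma_p$ at the prime $p$. The same condition characterizes the groups whose cohomological Mackey functors in characteristic $p$ are Gorenstein \cite{BSW}. At $p=2$ it also characterizes the groups for which $\ul{\FF}_2$ is Anderson self-dual up to a representation shift \cite{KKLSX}. We do not use either of these results.

Each implication of Theorem \ref{mainthm} has a more precise form.

\begin{customthm}{B}\label{existthm}
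If the Sylow $p$-subgroups of $G$ are cyclic or dihedral, then $\ul{\ZZ}_{(p)}$ is the Thom spectrum of a $G$-map $X\to\BGL_1(\SP_{(p)})$, where the underlying space of $X$ is the $p$-completion of $\Omega^2(S^3\langle3\rangle)$.
\end{customthm}

In general $G$ has no two-dimensional representation from which to build $X$. We instead show that after $p$-completion, Levy's action extends to $\SOr(3)$ when $p=2$, and to $C_{p^n}\rtimes C_{p-1}$ when $p$ is odd. These groups are large enough to account for all fusion in $G$. The Sullivan and Segal conjectures then turn the resulting Borel action of $G$ into a genuine one.

For the converse, recall that a Steenrod operation $\theta$ has a Wu class $w_\theta$, defined by $\theta U=w_\theta U$ where $U$ is the Thom class. When $p=2$ we read $\beta P^2$ as $\Sq^5$.

\begin{customthm}{C}\label{nogothm}
Let $G$ be a $p$-group that is neither cyclic nor dihedral, and let $R$ be as in Theorem \ref{mainthm}. If $\ul R$ is the Thom spectrum of a $G$-map $X\to\BGL_1(\SP_{(p)})$ and the underlying space of $X$ is connected, then $w_{\beta P^2}\in H^{4p-3}(X;\FF_p)$ is indecomposable.
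\end{customthm}

The main idea is that each relation $[K/H]=p$ in $\pi_0^K\ul R$ defines a derivation on the Borel cohomology of $X$. If $w_{\beta P^2}$ is decomposable, these derivations force the characters of all subgroups of $G$ to satisfy one polynomial equation of small degree. That equation has too few roots unless $G$ is cyclic or dihedral.

In particular, for $p$-groups the list in Theorem \ref{levy} cannot be enlarged by changing the loop space or the loop map.

\begin{corollary}\label{loops}
Let $G$ be a $p$-group, and let $R$ be $\FF_p$ or $\ZZ_{(p)}$. Then $\ul R$ is the Thom spectrum of a $V$-fold loop map $\Omega^VY\to\BGL_1(\SP_{(p)})$, for some $V\neq0$ and some $Y$, if and only if $G$ is cyclic or dihedral.
\end{corollary}

We have not been able to remove the $H$-space hypothesis from Theorem \ref{mainthm}. In Section \ref{other} we explain the nonequivariant question that Theorem \ref{nogothm} leaves.

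\section{Derivations from transfers}\label{derivations}

We write $F$ for the $G$-space $\BGL_1(\SP_{(p)})$. Each $F^K$ is connected, and $\pi_1F^K=A(K)_{(p)}^\times$, where $A(K)$ is the Burnside ring. The Thom spectrum of $\xi:X\to F$ is written $X^\xi$; see \cite[Chapter X]{LMS}, \cite{HHKWZ}, and \cite[Section 4]{HW}. Cohomology has $\FF_p$ coefficients, $H^*_G$ is Borel cohomology, and $\cA$ is the Steenrod algebra. We use the following standard facts.

\begin{enumerate}[label=(T\arabic*)]
\item Thom spectra are compatible with restriction, colimits and products. The spectrum $(X^\xi)^{\Phi K}$ is the Thom spectrum of a fibration over $X^K$, whose monodromy is the $K$-mark of $\pi_1X^K\to A(K)_{(p)}^\times$.
\item If $K$ is a $p$-group, the marks of an element of $A(K)_{(p)}$ are all congruent mod $p$.
\item $\ul R^{\Phi K}$ is a connective ring of finite type over $\ZZ_{(p)}$, and its $\pi_0$ is $R$ modulo the indices of the proper subgroups of $K$. Thus its $\pi_0$ is $\FF_p$ if $K$ is a nontrivial $p$-group, and it vanishes if $K$ is not a $p$-group.
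\item $\BGL_1(\ul{\ZZ}_{(p)})$ is $K(\ZZ_{(p)}^\times,1)$ with trivial action. A pointed map into it from a diagram of pointed connected fixed point spaces is therefore determined by its effect on the underlying $\pi_1$.
\end{enumerate}

For the rest of this section, $G$ is a $p$-group, the underlying space of $X$ is connected, and $T=X^\xi$ is equivalent to $\ul R$.

\begin{lemma}\label{connected}
For each $K\subset G$, the space $X^K$ is nonempty and connected, and the fibration over it is $\FF_p$-orientable.
\end{lemma}
\begin{proof}
The group $\pi_0T/p=\FF_p$ is the group of coinvariants of $\FF_p$ under the underlying monodromy, so this monodromy is $1$ mod $p$. By (T1) and (T2), the same holds on every component of $X^K$. Each component therefore contributes a copy of $\FF_p$ to $\pi_0(T^{\Phi K})/p$, which is $\FF_p$ by (T3).
\end{proof}

Choose a base point in $X^G$. It gives a map $\SP_{(p)}\to T$, which we may identify with the unit of $\ul R$. The Borel spectrum underlying $T$ is $R$ with trivial action, so the Thom isomorphism reads
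\[H^*_G(X)\cdot U=H^*_G(T)=H^*(BG)\otimes H^*(R).\]
Let $I$ be the kernel of the restriction $H^*_G(X)\to H^*(BG)$ to the base point. By the Leray--Hirsch theorem, $I$ is a free $H^*(BG)$-module on any lift of a basis of $\widetilde H^*(X)$. For $\theta\in\cA$ of positive degree, the equivariant Wu class $w_\theta$ lies in $I$.

\begin{lemma}\label{derivation}
Let $K\subset G$ and let $\ell\in H^1(BK)$ be nonzero. There is an $H^*(BG)$-linear map $\delta_\ell:I\to H^{*-1}(BK)$ which kills all products of two elements of $I$, kills all elements of degree $1$, and satisfies
\begin{align*}
\delta_\ell(w_{\Sq^i})&=\ell^{\,i-1} &&(p=2,\ i\geq2),\\
\delta_\ell(w_{\beta P^i})&=\pm(\beta\ell)^{i(p-1)} &&(p>2,\ i\geq1).
\end{align*}
The signs depend only on $i$.
\end{lemma}
\begin{proof}
Let $\overline T$ be the cofibre of the unit, so that $H^*_G(\overline T)=I\cdot U$. View $\ell$ as a surjection $K\to C_p$, with kernel $H$. The element $x=[K/H]-p$ of $A(K)$ maps to zero in $\pi_0^K\ul R$. It is therefore the boundary of a class $y\in\pi_1^K\overline T$, which is unique because $\pi_1^K\ul R=0$. Define
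\[\delta_\ell(a)=y^*(aU)\in\widetilde H^*_K(S^1)=H^{*-1}(BK).\]

For $a,b\in I$, the class $abU$ is pulled back along the reduced Thom diagonal $\overline T\to\overline T\wedge X$. By Lemma \ref{connected}, the geometric fixed points of both $\overline T$ and $\Sigma^\infty X$ are $1$-connective. Those of the smash product are then $2$-connective, so $\pi_1^K(\overline T\wedge X)=0$. Hence $\delta_\ell(ab)=0$.

If $a$ has degree $1$, then $\delta_\ell(a)\in H^0(BK)$ can be computed after restriction to the trivial group. There $x$ vanishes, and so $y$ does too.

Finally, $y$ is induced by an extension of the unit over the cofibre of $x$. It follows that $\delta_\ell(w_\theta)$ is, up to sign, the value of the functional operation $\theta$ on the stable map $\Sigma^\infty BK_+\to\SP_{(p)}$ defined by $x$. This map is pulled back along $B\ell$ from
\[\tr-p:\Sigma^\infty (BC_p)_+\to\SP_{(p)}.\]
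Functional operations are additive in the map. Those of degree greater than $1$ vanish on the summand $p$, since it factors through a self-map of the sphere.

It remains to recall the calculation for the transfer, which goes back to Kahn and Priddy \cite{KP}. For $p=2$ its cofibre is $\Sigma\RP_{-1}^\infty$. For odd $p$ it is the suspension of the stunted lens spectrum with cells in dimensions $\geq-1$. In both cases the cohomology is, up to suspension, the part of $H^*(BC_p)[t^{-1}]$ in degrees $\geq-1$, where $t$ is the polynomial generator. The required values are
\[\Sq^i(t^{-1})=t^{i-1},\qquad \beta P^i(ut^{-1})=(-1)^it^{i(p-1)},\]
where for odd $p$ we write $u$ for the class of degree $1$ with $\beta u=t$.
\end{proof}

\begin{customthm}{C}
If $G$ is neither cyclic nor dihedral, then $w_{\beta P^2}$ is indecomposable in $H^*(X)$.
\end{customthm}
\begin{proof}
Let $J\subset I$ be the submodule generated by products and by elements of degree $1$. We first find generators for $I/J$.

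If $R=\ZZ_{(p)}$, put $e=0$. Otherwise let $e$ generate $H^1(X)\cong\FF_p$. The ideal $(e)\subset H^*(X)$ is closed under $\cA$, since $\Sq^1e=e^2$ for $p=2$, and $H^2(X)=0$ for odd $p$. The $\cA$-module $H^*(R)$ is generated by $U$ and $eU$, and $\beta U$ is a multiple of $eU$. So $H^*(X)/(e)$ is spanned by the Wu classes of a basis of $\cA/\cA\beta$. Their equivariant lifts in positive degrees therefore generate $I/J$ over $H^*(BG)$.

Suppose now that $w_{\beta P^2}$ is decomposable in $H^*(X)$. Then its equivariant lift lies in $J+H^{>0}(BG)\cdot I$. Modulo $J$, it is thus an $H^*(BG)$-linear combination of Wu classes of lower degree.

Let $p$ be odd. A noncyclic $p$-group contains $C_p\times C_p$, so by restriction we may assume $G=C_p\times C_p$. In positive degrees below $4p-3$, a basis of $\cA/\cA\beta$ is $P^1,\beta P^1,P^2$. Hence
\[w_{\beta P^2}\equiv a\,w_{P^1}+b\,w_{\beta P^1}+c\,w_{P^2}\pmod J,\]
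where $a$ and $c$ have odd degree. Apply $\delta_\ell$ and reduce modulo nilpotent elements. We obtain
\[(\beta\ell)^{2(p-1)}=\pm\, b\,(\beta\ell)^{p-1}\quad\text{in }\FF_p[t_1,t_2]\]
for every nonzero $\ell\in H^1(BG)$, with a fixed sign. This gives $t_1^{p-1}=t_2^{p-1}$, a contradiction.

Let $p=2$. In positive degrees below $5$, a basis of $\cA/\cA\Sq^1$ is $\Sq^2,\Sq^3,\Sq^4$. So there are classes $r_i\in H^i(BG)$ with
\[w_{\Sq^5}\equiv r_1w_{\Sq^4}+r_2w_{\Sq^3}+r_3w_{\Sq^2}\pmod J.\]
Applying $\delta_\ell$ gives
\begin{equation}\label{quartic}
\ell^4=r_1\ell^3+r_2\ell^2+r_3\ell\qquad\text{for all }K\subset G\text{ and all }\ell\in H^1(BK).
\end{equation}
This excludes three groups, both as $G$ and as subgroups of $G$.
\begin{itemize}
\item For $C_2^3$, the quartic \eqref{quartic} would have eight roots in an integral domain.
\item For $Q_8$, the cohomology in degrees $1,2,3$ is generated by classes of degree $1$, and so restricts to zero on the centre. Taking $K$ to be the centre gives $t^4=0$ in $\FF_2[t]$.
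\item For $C_4\times C_2$, take $K=C_2\times C_2$, with $H^*(BK)=\FF_2[s,t]$. The roots of \eqref{quartic} are $0,s,t,s+t$, so $r_2$ restricts to $s^2+st+t^2$. But the image of restriction from $C_4\times C_2$ is $\FF_2[s^2,t]$.
\end{itemize}
A $2$-group containing none of these three groups is cyclic or dihedral. Indeed, if it has no subgroup $C_2\times C_2$, then it is cyclic or generalized quaternion. If it has one, that subgroup is its own centralizer, and by a theorem of Suzuki the group is dihedral or semidihedral (see \cite[III.11.9, III.14.23]{Hup}). Generalized quaternion and semidihedral groups contain $Q_8$.
\end{proof}

\begin{lemma}\label{hspace}
If the underlying space of $X$ is an $H$-space, then every class in $H^{4p-3}(X)$ is decomposable.
\end{lemma}
\begin{proof}
By Borel's theorem \cite[Theorem 7.11]{MM}, $H^*(X)$ is a tensor product of monogenic algebras, with all truncation heights powers of $p$ apart from the exterior factors. It therefore has a basis of monomials in homogeneous elements $x_i$, where the exponent of $x_i$ is at most $1$ if $|x_i|$ is odd, and at most $p-1$ otherwise. The degrees $|x_i|$ are determined inductively by the Poincar\'e series. By the Thom isomorphism this series is
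\[(1+s)^\epsilon\prod_{j\geq1}\frac{1+s^{2p^j-1}}{1-s^{2p^j-2}},\]
where $\epsilon=0$ for $R=\ZZ_{(p)}$ and $\epsilon=1$ otherwise. So the only odd degrees that can occur are $1$ and the numbers $2p^j-1$. None of these is $4p-3$.
\end{proof}

\section{Extending the action}\label{actions}

In this section $P$ is a cyclic or dihedral $p$-group, and $\lambda$ is a faithful two-dimensional representation of $P$. Put $M=\Omega^\lambda S^{\lambda+1}$ and $\mu=\mu_\lambda$. By its definition, $\mu$ factors as
\[M\to\Omega^\infty\Sigma\SP\to F,\]
where the second map is the infinite loop map classifying $1-p$. Let $M_0$ be the fibre of the composite
\[M\to\Omega^\infty\Sigma\SP\to\Omega^\infty\Sigma\ul{\ZZ}=S^1.\]
This composite has an equivariant section, and the underlying space of $M_0$ is $\Omega^2(S^3\langle3\rangle)$. We write $\wh Y$ for the $p$-completion of the underlying space of $Y$, with its Borel action.

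\subsection*{The Sylow subgroup}

\begin{lemma}\label{sullivan}
For $K\subset P$, the spaces $M^K$ and $M_0^K$ are connected, nilpotent and of finite type. The map $M_0^K\to(\wh M_0)^{hK}$ is a $p$-completion.
\end{lemma}
\begin{proof}
The sphere $S^\lambda$ is built from finitely many cells $K/H_+\wedge D^n$ with $n\leq\dim\lambda^H$. Attaching them one at a time presents $M^K$ as an iterated principal fibration, with connected fibres $\Omega^nS^{\lambda^H+1}$. So $M^K$ is connected, nilpotent and of finite type.

The generalized Sullivan conjecture \cite{Car91,Lan} says that $(\wh Y)^{hH}$ is the $p$-completion of $Y^H$ whenever $H$ is a finite $p$-group and $Y$ is a finite $H$-complex. Apply it to $Y=S^{\lambda+1}$. The same cell filtration then presents $\wh M^{hK}$ as an iterated principal fibration with the $p$-completed fibres. Hence $M^K\to\wh M^{hK}$ is a $p$-completion.

The statements about $M_0$ follow by taking fibres over $S^1$. Here we use the section, and the fact that $K(\ZZ_p,1)^{hK}=K(\ZZ_p,1)$ for the trivial action.
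\end{proof}

For rotation representations of cyclic groups, the next result is due to Hahn and Wilson \cite[Theorem E]{HW}.

\begin{proposition}\label{integral}
There is an equivalence of $P$-spectra $M_0^\mu\simeq\ul{\ZZ}_{(p)}$.
\end{proposition}
\begin{proof}
Taking Thom spectra fibrewise over $S^1$ gives a local system of $P$-spectra with fibre $M_0^\mu$ and colimit $M^\mu$. Let $\tau$ be its monodromy. By (T4), the map $M\to\BGL_1(\ul{\ZZ}_{(p)})$ is pulled back from the class $1-p$ on $S^1$. We thus obtain a unital map of local systems
\[(M_0^\mu,\tau)\to(\ul{\ZZ}_{(p)},1-p).\]
On colimits this is a unital map $M^\mu\to\ul{\FF}_p$, and so an equivalence by Theorem \ref{levy}. Therefore $\tau-1$ is invertible on the cofibre $C$ of $M_0^\mu\to\ul{\ZZ}_{(p)}$.

On $H_n((M_0^\mu)^{\Phi K};\FF_p)=H_n(M_0^K;\FF_p)$, the map $\tau$ acts by the deck transformation. This action is unipotent since $M^K$ is nilpotent. On the mod $p$ homology of $\ul{\ZZ}_{(p)}^{\Phi K}$, the monodromy is the identity. So $\tau-1$ is both nilpotent and invertible on $H_n(C^{\Phi K};\FF_p)$, and this group is zero. Since $C^{\Phi K}$ is connective and of finite type over $\ZZ_{(p)}$, it vanishes.
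\end{proof}

\subsection*{Additional symmetries}

Let $\SP_p$ be the $p$-complete sphere, and give $\BGL_1(\SP_p)$ the trivial action. Its universal cover is $p$-complete and $M_0$ is simply connected, so $\mu$ induces a pointed Borel $P$-map $\wh\mu:\wh M_0\to\BGL_1(\SP_p)$.

\begin{definition}
Let $\Gamma$ be a group containing $P$. An \emph{extension to $\Gamma$} is a pointed Borel $\Gamma$-space $Z$ and a pointed equivariant map $\nu:Z\to\BGL_1(\SP_p)$, such that $(Z,\nu)$ restricts on $P$ to $(\wh M_0,\wh\mu)$.
\end{definition}

If $p=2$, put $L=\SOr(3)$, which contains $P$ through $\lambda$ and the inclusion $\Or(2)\subset\SOr(3)$. If $p$ is odd, put $L=P\rtimes C_{p-1}$, where $C_{p-1}\subset\ZZ_p^\times$ acts by multiplication.

\begin{proposition}\label{symmetry}
There is an extension to $L$.
\end{proposition}
\begin{proof}
It is enough to extend the action on $M$ or $\wh M$, together with its map to $\BGL_1(\SP_p)$. We can then pass to universal covers and $p$-complete.

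Let $p$ be odd. We use the Galois symmetry of the $p$-complete circle, as in Sullivan's construction of loop structures on spheres \cite{Sul}. Identify $P$ with $p^{-n}\ZZ_p/\ZZ_p$ using $\lambda$. The extension
\[\ZZ_p\to p^{-n}\ZZ_p\rtimes C_{p-1}\to L\]
defines an action of $L$ on $K(\ZZ_p,1)$. Its restriction to $P$ is the $p$-completion of the unit circle $S(\lambda)$. Let $S'$ be the unreduced suspension of this $L$-space, based at a cone point. There is a $P$-equivariant mod $p$ equivalence $S^\lambda\to S'$, so the $L$-space $\Map_*(S',\wh{\Sigma S'})$ restricts to $\wh M$.

The $p$-complete suspension spectrum of $S'$ is invertible. Stabilization therefore gives a pointed $L$-map
\[\Map_*(S',\wh{\Sigma S'})\to\Omega^\infty\Sigma\SP_p\]
with trivial action on the target. Its composite with the infinite loop map classifying $1-p\in1+p\ZZ_p$ restricts to $\mu$.

Let $p=2$. Let $\SOr(3)$ act on $\HP^\infty$ by conjugation, and let $\fg$ be its adjoint representation. Then $\HP^1=S^{\fg+1}$, and $\fg$ restricts on $\Or(2)$ to $\lambda+\sigma$, where $\sigma=\det\lambda$. We need two results of Levy \cite[Section 6 and Theorem D]{Levy}, which build on \cite{HW}.
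\begin{itemize}
\item The inclusion of $\HP^1$ is adjoint to an $\Or(2)$-equivalence $S^{\lambda+1}\simeq\Omega^\sigma\HP^\infty$.
\item The $\Or(2)$-map $\Sigma^\infty\HP^1\to\Sigma^{\fg+1}\gl_1(\SP_{(2)})$ given by the unit $-1$ extends to an $\Or(2)$-map $\kappa$ on $\Sigma^\infty\HP^\infty$.
\end{itemize}
The first gives $M$ the structure of the $\SOr(3)$-space $\Omega^\fg\HP^\infty$.

Regard $\kappa$ as a Borel equivariant map to $\Sigma^{\fg+1}\gl_1(\SP_2)$. Apply the Becker--Gottlieb transfer \cite{BG} for the bundle $B\Or(2)\to B\SOr(3)$, whose fibre is $\RP^2$. The result is a Borel $\SOr(3)$-map
\[\kappa':\Sigma^\infty\HP^\infty\to\Sigma^{\fg+1}\gl_1(\SP_2).\]
By naturality, its restriction to $\HP^1$ is $\chi\cdot(-1)$, where $\chi$ is the equivariant Euler characteristic of $\RP^2$.

We compute this class on $P$. Transfers in $\gl_1$ are norms, so an orbit $[P/K]$ sends $-1$ to $N_K^P(-1)\in A(P)^\times$. The $H$-mark of this unit is $(-1)^{|H\backslash P/K|}$. The $H$-mark of $\chi\cdot(-1)$ is therefore $-1$ raised to the Euler characteristic of $\RP^2/H$. This quotient is rationally acyclic, so every mark is $-1$, and $\chi\cdot(-1)=-1$ on $P$.

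It follows that $\Omega^\sigma\kappa'$ is, on $P$, the map out of $S^{\lambda+1}$ classifying $-1$. Hence the $\SOr(3)$-map $\Omega^\fg\kappa'$ restricts to $\mu$.
\end{proof}

\subsection*{Fusion}

The group $G$ need not map to $L$, but a group with the same mod $p$ cohomology does. The amalgam used below is of a familiar kind \cite{Web,Rob}; we include a proof of the property we need.

\begin{lemma}\label{amalgam}
Let $P$ be a cyclic or dihedral Sylow $p$-subgroup of $G$. For a suitable $\lambda$, there is a discrete group $\Gamma\supset P$ with homomorphisms
\[G\leftarrow\Gamma\to L\]
extending the inclusions of $P$, such that $H^*(BG)\to H^*(B\Gamma)$ is an isomorphism.
\end{lemma}
\begin{proof}
Every finite $2$-subgroup of $\SOr(3)$ is conjugate into $\Or(2)$. So at $p=2$ it suffices to make $\Gamma\to\SOr(3)$ injective on $P$, and to choose $\lambda$ afterwards.

If $P$ is abelian, take $\Gamma=N_G(P)$. The cohomology statement is Swan's theorem \cite{Swan}. By Schur--Zassenhaus, $\Gamma$ maps onto $P\rtimes W$, where $W\subset\Aut(P)$ has order prime to $p$. For odd $p$ we have $W\subset C_{p-1}$. For $p=2$, the group $P\rtimes W$ is cyclic, $C_2\times C_2$ or $A_4$, and so embeds in $\SOr(3)$.

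Now let $P$ be dihedral of order at least $8$. Let $V_1,V_2$ represent its two conjugacy classes of subgroups isomorphic to $C_2\times C_2$. Put $G_i=N_G(V_i)$ and $D_i=N_P(V_i)$, and let
\[\Gamma=G_1*_{D_1}P*_{D_2}G_2,\]
with its evident map to $G$.

In any Sylow subgroup containing it, $V_i$ is self-centralizing and has normalizer dihedral of order $8$. Hence $D_i$ is a Sylow subgroup of $G_i$, and $C_G(V_i)=V_i\times O_i$ with $O_i$ of odd order. The group $G_i/O_i$ is an extension of a subgroup of $\Aut(V_i)=\Sigma_3$ by $V_i$. This extension splits because it splits on $D_i$. So $G_i/O_i$ is $D_i$ or $\Sigma_4$, and it embeds in $\SOr(3)$.

Any two injective homomorphisms $D_i\to\SOr(3)$ are conjugate, since each is the sum of the unique irreducible two-dimensional representation and its determinant. We can therefore make the maps $G_i\to\SOr(3)$ agree on $D_i$ with a fixed embedding of $P$. This defines $\Gamma\to\SOr(3)$.

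Every subgroup of $P$ other than the four-groups has a $2$-group of automorphisms. By Alperin's fusion theorem and the stable elements theorem, $H^*(BG)$ consists of the classes in $H^*(BP)$ whose restriction to each $V_i$ is $G_i$-invariant. Likewise, $H^*(BG_i)$ consists of the classes in $H^*(BD_i)$ whose restriction to $V_i$ is $G_i$-invariant. So $H^*(BG)$ is the kernel of the Mayer--Vietoris map
\[H^*(BG_1)\oplus H^*(BP)\oplus H^*(BG_2)\to H^*(BD_1)\oplus H^*(BD_2).\]
It remains to show that this map is surjective. As $H^*(BD_i)/H^*(BG_i)$ embeds in
\[Q_i=H^*(BV_i)^{D_i}/H^*(BV_i)^{G_i},\]
it suffices to show that $H^*(BP)\to Q_1\oplus Q_2$ is surjective.

Let $x_i\in H^1(BP)$ be the character that is nontrivial on $V_i$ and trivial on the other four-group. Let $v$ be the second Stiefel--Whitney class of a faithful two-dimensional representation of $P$. In a suitable basis $s,t$ of $H^1(BV_i)$, these classes restrict to $s+t$ and $st$, and $D_i$ interchanges $s$ and $t$. Thus $H^*(BV_i)^{D_i}=\FF_2[x_i,v]$. The class $v+x_i^2=s^2+st+t^2$ is invariant under all of $\Aut(V_i)$, so $Q_i$ is spanned by the monomials $x_i^av^b$ with $a\geq1$. These monomials vanish on the other four-group, which proves surjectivity.
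\end{proof}

\begin{proposition}\label{borel}
If $P$ is a cyclic or dihedral Sylow $p$-subgroup of $G$, then for a suitable $\lambda$ there is an extension to $G$.
\end{proposition}
\begin{proof}
Proposition \ref{symmetry} and Lemma \ref{amalgam} give an extension $(Z,\nu)$ to $\Gamma$. Equivalently, we have a fibration $Z\to Z_{h\Gamma}\to B\Gamma$ with a section, and a map from $Z_{h\Gamma}$ to the universal cover of $\BGL_1(\SP_p)$ which is trivialized on the section.

The Thom isomorphism identifies $H^*(Z)$ equivariantly with $\cA/\cA\beta$, which is generated over $\cA$ by the invariant Thom class. So $\Gamma$ acts trivially on $H^*(Z)$. The fibre lemma of Bousfield and Kan \cite[II.5.1]{BK} says that $p$-completion preserves a fibration of connected spaces if the fundamental group of the base acts nilpotently on the mod $p$ homology of the fibre. Since $Z$ is $p$-complete, we get a fibration with section
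\[Z\to\wh{Z_{h\Gamma}}\to\wh{B\Gamma}\simeq\wh{BG},\]
whose pullback to $B\Gamma$ is the original one. The map $\nu$ and its trivialization extend over the completion, because their target is $p$-complete.

Now pull back along $BG\to\wh{BG}$. The map $BP\to BG$ factors through $B\Gamma$, so the restriction to $P$ is unchanged.
\end{proof}

\section{Proof of Theorem A}

We first turn the Borel action of Proposition \ref{borel} into a genuine one. Taking homotopy fixed points would give a fibration of $p$-complete spheres. We pass to a covering space in order to obtain $p$-local ones.

\begin{customthm}{B}
If the Sylow $p$-subgroups of $G$ are cyclic or dihedral, then $\ul{\ZZ}_{(p)}$ is the Thom spectrum of a $G$-map $\xi:X\to F$, where the underlying space of $X$ is the $p$-completion of $\Omega^2(S^3\langle3\rangle)$.
\end{customthm}
\begin{proof}
\emph{Construction of $X$.} Let $(Z,\nu)$ be an extension to $G$, and let $K\subset G$ be a $p$-subgroup. Since $K$ is conjugate into $P$, Lemma \ref{sullivan} shows that $Z^{hK}$ is connected and nilpotent. There are pointed maps, natural in the orbit $G/K$,
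\[Z^{hK}\xrightarrow{\ \nu\ }\Map(BK,\BGL_1(\SP_p))_0\longleftarrow F^K,\]
where the subscript denotes the base component.

The Segal conjecture \cite{Car84} identifies the ring $\SP_p^{BK}$ with the $p$-completion of the $K$-fixed points of the equivariant sphere. The positive homotopy groups of those fixed points are finite. So the right-hand map is a covering, corresponding to the subgroup $A(K)_{(p)}^\times\subset(A(K)\otimes\ZZ_p)^\times$.

Let $B(K)\subset(A(K)\otimes\ZZ_p)^\times$ be the group of units all of whose marks are integer powers of $1-p$. These units have rational marks, so $B(K)\subset A(K)_{(p)}^\times$. The groups $B(K)$ are preserved by restriction and conjugation. Define $X^K$ to be the pointed connected covering of $Z^{hK}$ corresponding to $\nu_*^{-1}B(K)$. The map $\nu$ lifts uniquely to a pointed map $X^K\to F^K$, so these lifts are natural in $G/K$.

Setting $X^K=\emptyset$ when $K$ is not a $p$-group, we obtain a $G$-space $X$ and a $G$-map $\xi:X\to F$. The underlying space of $X$ is $Z=\wh M_0$.

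\emph{Comparison with $M_0$.} Let $K\subset P$. The map $\mu$ factors through $\Omega^\infty\Sigma\SP$, and the fundamental group $A(K)$ of its $K$-fixed points is generated by transfers. These map to norms of $1-p$, which lie in $B(K)$. Consequently $M_0^K\to Z^{hK}$ lifts to $X^K$. By uniqueness of pointed lifts, we obtain a $P$-map $M_0\to X$ over $F$.

We claim that $M_0^K\to X^K$ is a mod $p$ homology equivalence. By Lemma \ref{sullivan}, it is enough to prove this for $X^K\to Z^{hK}$. Put $\pi=\pi_1M_0^K$. Then $\pi_1Z^{hK}$ is the pro-$p$ completion $\wh\pi$, and $\nu_*$ is the continuous extension of $\mu_*$.

If $p=2$, then $B(K)$ is finite. It therefore contains the image of $\wh\pi$, and $X^K=Z^{hK}$.

If $p$ is odd, take logarithms of the marks to the base $1-p$. This gives a continuous homomorphism $m:\wh\pi\to\ZZ_p^c$ with $m(\pi)\subset\ZZ^c$, where $c$ is the number of marks. The deck group $D$ of $X^K\to Z^{hK}$ is the image of $m(\wh\pi)$ in $(\ZZ_p/\ZZ)^c$. It has no $p$-torsion, and it is $p$-divisible because $m(\wh\pi)=m(\pi)+p\,m(\wh\pi)$. So $K(D,1)$ is mod $p$ acyclic. As $Z^{hK}$ is nilpotent, $D$ acts nilpotently on each $H_n(X^K;\FF_p)$, and hence trivially by divisibility. The claim follows from the Serre spectral sequence.

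\emph{Identification of the Thom spectrum.} The underlying space of $X$ is simply connected. By (T4), applied on the orbits with $p$-group isotropy, $\xi$ becomes trivial in $\BGL_1(\ul{\ZZ}_{(p)})$. This gives a Thom class
\[f:X^\xi\to\ul{\ZZ}_{(p)}\]
which is an isomorphism on the underlying $\pi_0$. We show that each $f^{\Phi K}$ is an equivalence. If $K$ is not a $p$-group then both sides vanish, so we may assume $K\subset P$.

By Proposition \ref{integral}, the composite $M_0^\mu\to X^\xi\to\ul{\ZZ}_{(p)}$ is an equivalence of $P$-spectra. By the claim and the Thom isomorphism, the first map is a mod $p$ equivalence on geometric fixed points. Hence $f^{\Phi K}$ is a mod $p$ equivalence. Both sides are $p$-local, so it remains to check that it is a rational equivalence.

For $K$ trivial, this holds because $\wh M_0$ has finite homotopy groups. For $K$ nontrivial, the target is rationally trivial by (T3). The rational homology of the source is the homology of the nilpotent space $X^K$ with coefficients in a character $\pi_1X^K\to\QQ^\times$. This character is nontrivial already on $M_0^K$, since $\pi_0(M_0^\mu)^{\Phi K}=\FF_p$.

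Such twisted homology vanishes. Indeed, by filtering the homology of the universal cover, one reduces to the homology of a nilpotent group with coefficients in a nontrivial character. This is zero if the character is nontrivial on the centre. Otherwise one divides by the centre, and concludes by the Hochschild--Serre spectral sequence and induction on the nilpotency class.
\end{proof}

\begin{customthm}{A}
Let $G$ be a finite group, and let $R$ be $\ZZ_{(p)}$ or $\ZZ/p^k$. Then $\ul R$ is the Thom spectrum of a map to $F$ from a $G$-space whose underlying space is a connected $H$-space if and only if the Sylow $p$-subgroups of $G$ are cyclic or dihedral.
\end{customthm}
\begin{proof}
Suppose that the Sylow subgroups are cyclic or dihedral. Theorem \ref{existthm} handles $R=\ZZ_{(p)}$. The circle with trivial action and monodromy $1-p^k$ has Thom spectrum $\SP/p^k$. So the product fibration over $X\times S^1$ has Thom spectrum
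\[\ul{\ZZ}_{(p)}\wedge\SP/p^k\simeq\ul{\ZZ/p^k}.\]
The underlying spaces of $X$ and $X\times S^1$ are connected $H$-spaces.

Conversely, given such a presentation, restrict it to a Sylow $p$-subgroup. By Lemma \ref{hspace}, the class $w_{\beta P^2}$ is decomposable. By Theorem \ref{nogothm}, the subgroup is cyclic or dihedral.
\end{proof}

\begin{remark}
For $R=\FF_p$, the presentation just constructed refines that of Hopkins and Mahowald, up to a mod $p$ equivalence of the base. This is because loop multiplication gives a nonequivariant equivalence $M_0\times S^1\simeq\Omega^2S^3$ over $\BGL_1(\SP_{(p)})$.
\end{remark}

\section{Other Thom spectra}\label{other}

We first deduce the statement about loop maps.

\begin{proof}[Proof of Corollary \ref{loops}]
If $G$ is cyclic or dihedral, use Theorem \ref{levy} for $\FF_p$ and Proposition \ref{integral} for $\ZZ_{(p)}$. Note that $M_0$ is the $\lambda$-fold loop space of the fibre of $S^{\lambda+1}\to\Omega^\infty\Sigma^{\lambda+1}\ul{\ZZ}$.

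Conversely, the underlying map of a $V$-fold loop map is a loop map when $V\neq0$. The Thom spectra of the components of its source are therefore all equivalent. The spectrum $R$ is nonzero and indecomposable, so there is only one component, and Theorem \ref{mainthm} applies.
\end{proof}

The strongest statement one could hope for is Theorem \ref{mainthm} with no condition on the underlying space. We have neither proved nor disproved this. By Theorem \ref{nogothm}, a counterexample with connected underlying space would require a nonequivariant presentation of $R$ over a space whose cohomology ring differs from that of every $H$-space.

\begin{question}
Can $\FF_p$ be the Thom spectrum of a map $X\to\BGL_1(\SP_{(p)})$, with $X$ connected, for which $w_{\beta P^2}$ is indecomposable?
\end{question}

A negative answer would remove the $H$-space hypothesis from Theorem \ref{mainthm} for $R=\FF_p$, and also for $R=\ZZ_{(p)}$ by taking a product with a circle.

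The cohomology of $X$ in degrees at most $4p-3$ does not by itself give such an answer. At $p=2$, the reflection map $\RP^\infty\to\SOr$ defines a bundle over $\Sigma\RP^\infty$ with $w_i\neq0$ for all $i\geq2$. The cohomology of its Thom spectrum agrees with $\cA/\cA\Sq^1$ through degree $5$, and yet $w_5$ is indecomposable, since the base is a suspension. Taking the product with the M\"obius bundle gives the same phenomenon for $\cA$ itself.

\end{document}
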